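\documentclass[preprint,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rcp}{\rho_{\mathrm{cp}}}

\begin{document}

\title{Condensation with a Prescribed Heat Capacity Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hard spheres with a suitable integrable radial tail undergo a continuous
phase transition with any prescribed heat capacity exponent $0<\alpha<1$,
in any dimension. On the critical isobar the enthalpy departs from its
critical value by an amount comparable to $|\Delta T|^{1-\alpha}$, on both
sides of the transition. For a mixture of atoms and $c$-atom clusters in
chemical equilibrium, the same is proved for the energy on the critical
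isochore, together with any isotherm exponent $\delta\ge1/(1-\alpha)$.
The value $\alpha=1/c$, proposed earlier within a virial approximation,
is thus realised by a Hamiltonian. So is every other value in $(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Few phase transitions of particles in the continuum have been derived from
a Hamiltonian. Coexistence has been proved for the Widom--Rowlinson
mixture~\cite{Ru71}, for models with many-body forces~\cite{LMP,DRC}, for
a Kac potential tied to a fixed partition of space~\cite{HJLP}, and for
hard-core particles with a suitable long-range pair
perturbation~\cite{Israel}. Most recently, radial pair potentials have
been constructed whose canonical free energy has a corner as a function
of temperature~\cite{OAI}. All these transitions are of first order.

Much less is known about a divergent heat capacity. Adjustable critical
exponents occur in the one-dimensional cluster models of Fisher and
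Felderhof~\cite{Fisher}, which have many-body forces of unbounded order.
Kucherenko and Quas~\cite{KQ} realise essentially arbitrary pressure
functions by continuous potentials on symbolic systems, which are not pair
interactions either. For pair forces, Rabinovich~\cite{Rab} considered a
gas of atoms and $c$-atom clusters and argued that
$c_p\propto\Delta T^{-1/c}$. That argument stops at the second virial
coefficients, does not control its errors, and covers one side of the
transition. To our knowledge, no power-law divergence of the heat capacity
has been proved for continuum particles with a stable,
translation-invariant pair potential.

Such a divergence is proved here, for every exponent in $(0,1)$.
Theorem~\ref{th:crit} gives the singular part of the pressure of a
one-component fluid with a radial pair potential. Theorem~\ref{th:cp}
deduces the exponent of $c_p$. Theorem~\ref{th:cv} returns to the
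atom--cluster mixture and gives the exponent of $c_V$ and that of the
critical isotherm. The range of $\alpha$ cannot be enlarged, since a
power divergence needs $\alpha>0$ and a continuous enthalpy needs
$\alpha<1$.

The proof rests on the van der Waals limit of Lebowitz and
Penrose~\cite{LP} and of Gates and Penrose~\cite{GP}, who also showed that
it can favour periodic density profiles~\cite{GP3}. Restoring coexistence
by a weak long-range attraction is an idea of Israel~\cite{Israel} and
Ruelle~\cite{Ru77}. An infinite sum of Kac attractions, each strength being
chosen before its range, is used in Ref.~\cite{OAI} to keep a corner
intact. A hierarchy of droplets produces a continuous transition in
Jansen's mixture of dyadic cubes~\cite{Jansen}. What is added here is a
pair of operations, Lemmas~\ref{lem:flat} and~\ref{lem:dil}, that
\emph{shrinks} a coexistence interval by an arbitrary large factor. Their
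constants do not depend on that factor, and this is what makes every
exponent accessible.

\section{Basic Assumption}

The only assumption concerns the Hamiltonian. Identical classical
particles in $\mathbb R^d$, $d\ge1$, interact through a potential that is
infinite for $r<1$ and equals $w(r)$ for $r\ge1$. The \emph{tail} $w$ is a
continuous radial function on $\mathbb R^d$ with
\begin{equation}
\|w\|=\int_{\mathbb R^d}\sup_{|z'|\ge|z|}|w(z')|\,dz<\infty .
\end{equation}
In particular $w=o(r^{-d})$.

Let $e^\nu$ be the activity. Denote by $p_w(\beta,\nu)=\beta P$ the limit
of the logarithm of the configurational grand partition function per unit
volume, in cubes with free boundaries. Its Legendre transform
\[
\phi_w(\beta,\rho)=\sup_\nu\,[\nu\rho-p_w(\beta,\nu)]
\]
is $\beta$ times the configurational free energy density. For tails of
finite range the following facts are standard~\cite{Ru69}. The limit
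exists and is convex in $(\beta,\nu)$. The function $\phi_w$ is concave in
$\beta$, and convex and lower semicontinuous in $\rho$. It is finite on
$[0,\rcp)$ and infinite outside $[0,\rcp]$, where $\rcp$ is the
close-packing density. The hard-sphere function $\phi_0$ does not depend
on $\beta$, vanishes at $\rho=0$, and has slope $-\infty$ there.

Fix one particle. Any other particle, at distance $r$ from it, contains in
its core a ball of radius $1/4$ lying within distance $r$ of the fixed
particle. These balls are disjoint, so the tail energy per particle is at
most $C_d\|w\|$ in absolute value. Hence the potential is stable, and
\begin{equation}\label{eq:lip}
|p_w-p_{w'}|\le C_d\beta\|w-w'\|,\qquad
|\phi_w-\phi_{w'}|\le C_d\beta\|w-w'\|
\end{equation}
wherever these functions are finite. By approximation, the facts just
listed extend to all tails.

The following picture may serve as a guide. A weak attraction makes two
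phases coexist. A weaker repulsion of longer range then breaks one of them
into widely spaced droplets inside the other. The array of droplets and
its background are again two nearly coexisting phases, with a much smaller
density gap. If a gap $s$ is produced by an interaction of strength
$s^\kappa$, the free energy near the limiting density $\rho_c$ should
behave as $|\rho-\rho_c|^{2+\kappa}$. The pressure then has a singularity
of order $(2+\kappa)/(1+\kappa)$. This equals $2-\alpha$ for
\begin{equation}\label{eq:kappa}
\kappa=\frac{\alpha}{1-\alpha}.
\end{equation}

\section{Free Energy}

Call a function $F=\phi_w+\beta(q\rho+q')$ \emph{admissible} if $w$ has
finite range and $q,q'$ are constants. The added term only shifts the
chemical potential and the pressure. A \emph{profile} is a periodic,
Riemann integrable function $u:\mathbb R^d\to[0,\rcp)$, and $\av\cdot$ is
the average over a period.

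Let $W$ be continuous, radial and compactly supported, and put
$W_L(z)=L^{-d}W(z/L)$. For $w$ of finite range, the theorem of Gates and
Penrose~\cite{GP} states that
\begin{equation}\label{eq:GP}
\lim_{L\to\infty}p_{w+2W_L}(\beta,\nu)=
\sup_u\big[\nu\av u-\av{\phi_w(\beta,u)}-\beta\av{u\,(W*u)}\big],
\end{equation}
where the supremum is over profiles.

It is convenient to centre the quadratic term at a density $\rho_*$.
Let $\Gamma F$ be the largest function, convex and lower semicontinuous in
$\rho$, such that for all profiles
\begin{equation}\label{eq:Gamma}
\Gamma F(\beta,\av u)\le\av{F(\beta,u)}
+\beta\big\langle(u-\rho_*)\,W*(u-\rho_*)\big\rangle .
\end{equation}
Its finite-range counterpart is the admissible function
\[
F^L=\phi_{w+2W_L}+\beta(q\rho+q')
+\beta(\rho_*^2-2\rho_*\rho)\textstyle\int W .
\]

\begin{lemma}\label{lem:kac}
Let $\beta$ range over a compact interval $I\subset(0,\infty)$.

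(a) $F^L\to\Gamma F$ uniformly on $I$ times any compact subset of
$(0,\rcp)$.

(b) Suppose $m\le\Gamma F$, where $m(\beta,\rho)$ is convex in $\rho$,
with slopes bounded on $I\times[0,\rcp]$. For every $\epsilon>0$ and all
large $L$, one has $F^L\ge m-\epsilon$ on $I\times[0,\rcp]$.
\end{lemma}

\pf The terms linear in $\rho$ can be dropped. The right side of
Eq.~(\ref{eq:GP}) is then the Legendre transform of $\Gamma F$. The
pressures are convex, so they converge locally uniformly in $(\beta,\nu)$.
By Eq.~(\ref{eq:lip}) they stay within a fixed distance of $p_0$. For the
densities in (a), the supremum over $\nu$ that defines $\phi_{w+2W_L}$ can
therefore be restricted to a bounded interval independent of $L$. This
proves (a). For (b), a tangent $\nu\rho-k$ to $m$ lies below $\Gamma F$, so
the limiting pressure at $\nu$ is at most $k$. Thus
$p_{w+2W_L}(\beta,\nu)\le k+\epsilon$, uniformly over these tangents, which
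is the claim. \epf

If $\beta\int|W|\le g$, the last term in Eq.~(\ref{eq:Gamma}) is at most
$g\av{(u-\rho_*)^2}$ in absolute value. With $\CE$ denoting the convex
envelope in $\rho$, this gives
\begin{equation}\label{eq:rough}
\CE\big[F-g(\rho-\rho_*)^2\big]\le\Gamma F\le F+g(\rho-\rho_*)^2 .
\end{equation}

Fix a kernel $j$, the convolution square of a smooth radial probability
density supported in the ball of radius $1/2$. Then $0\le j\le j(0)$,
$\int j=1$, $0\le\hat\jmath\le1$, and $j(z)=0$ for $|z|\ge1$. For $W=-aj$
with $a>0$, the lower bound in Eq.~(\ref{eq:rough}) and constant profiles
give the formula of Lebowitz and Penrose~\cite{LP},
\begin{equation}\label{eq:LP}
\Gamma F=\CE\big[F-a\beta(\rho-\rho_*)^2\big].
\end{equation}

The property to be reproduced from scale to scale is the following. Put
\[
\eta=\tfrac1{200},\qquad A=\max\{1,\,2\cdot8^dj(0)\},\qquad K=16A^2+1 .
\]
A \emph{baseline} is a function $B(\beta,\rho)$ that is affine in each
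variable separately. We say that $F$ has a \emph{plateau} of length $s$,
strength $\gamma$, origin $\rho_*$ and baseline $B$ on the window
$I=[b-\tau,b+\tau]\subset[1,2]$ if the following holds. Let $x$ be one of
$\pm(\rho-\rho_*)$, and let $f=\gamma s^2$. The segment $0\le x\le s$ lies
in $(0,\rcp)$, and for $\beta\in I$
\begin{equation}\label{eq:plateau}
\begin{aligned}
F-B&\ge\max\{-\eta f,\ \gamma x^2-Kf\}&&\text{for all }x,\\
F-B&\le\eta f&&\text{for }0\le x\le s .
\end{aligned}
\end{equation}

Nothing is known about $F$ below the resolution $\eta f$. To regain
control at finer scales, we choose the temperature and the attraction at
points where certain concave functions are regular. The next lemma is a
standard quantitative form of their twice differentiability almost
everywhere.

\begin{lemma}\label{lem:reg}
Let $g$ be concave, with $|g|\le g_0$, on an interval of half-length $l$.
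Call $z$ \emph{regular} if $g'(z)$ exists and, for all $y$ in the interval,
\[
0\le g(z)+g'(z)(y-z)-g(y)\le Mg_0(y-z)^2/l^2 .
\]
For an absolute constant $M$, regular points fill at least $9/10$ of the
middle quarter of the interval.
\end{lemma}

\pf On the middle half $|g'|\le4g_0/l$, so the positive measure $-g''$
has mass at most $8g_0/l$ there. By the Hardy--Littlewood maximal
inequality, all $z$ outside a set of measure $Cl/M$ satisfy
$|g'(y)-g'(z)|\le Mg_0|y-z|/l^2$ for $y$ in the middle half. Integration
gives the claim for these $y$. For the remaining $y$ one has
$|y-z|\ge l/4$, and the claim follows from $|g|\le g_0$ and
$|g'(z)|\le4g_0/l$. \epf

The first operation turns a plateau into a coexistence interval with stiff
ends, which is as flat as desired on a smaller window.

\begin{lemma}\label{lem:flat}
Let an admissible $F$ have a plateau as in Eq.~(\ref{eq:plateau}). There
are $a\in[\gamma/16,\gamma/4]$, a point $b'$ with $|b'-b|\le\tau/4$, a
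baseline $B'$, and an interval $J$ of values of $x$, such that
\begin{gather}
[s/4,3s/4]\subset J\subset[-K_1s,K_1s],\nonumber\\
|B'-B|\le K_1f\,(1+|x|/s)\qquad(\beta\in I,\ x\in\mathbb R).
\label{eq:drift}
\end{gather}
Here $K_1\ge1$ depends only on $K$. For every $0<\tau'\le\tau/8$, with
$E=K_1f(\tau'/\tau)^2$, the function $\tilde F=\CE[F-a\beta x^2]$ satisfies
\begin{equation}\label{eq:flat}
\begin{aligned}
\tilde F-B'&\ge(\gamma/K_1)\,\dist(x,J)^2-E&&\text{for all }x,\\
\tilde F-B'&\le E&&\text{for }x\in J,
\end{aligned}
\end{equation}
whenever $|\beta-b'|\le\tau'$.
\end{lemma}

\pf Measure $x$ in units of $s$, $F-B$ in units of $f$, and $a$ in units
of $\gamma$. Constants $C,C_1,C_2$ depend only on $K$. For
$a\in[1/16,1/4]$ and $\beta\in I$ put
\[
g_a=F-B-a\beta x^2,\qquad G_a=\CE\,g_a .
\]
The value $G_a(\beta,x)$ is the least average of $g_a$ over two-point
mixtures with mean $x$. It is therefore concave in $\beta$ and,
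separately, in $a$. Since $1/16\le a\beta\le1/2$, we have
$G_a\ge x^2/2-K$ everywhere and $|G_a|\le K$ on $[0,1]$.

\emph{The flat interval.} Mixing $x=0$ with $x=1$ gives
$G_a\le\eta-a\beta x$ on $[0,1]$, while $g_a\ge-\eta-a\beta x^2$. On
$[1/4,3/4]$ one has $a\beta x(1-x)\ge3/256>2\eta$, so $G_a<g_a$ there.
Hence $G_a$ coincides with an affine function $\ell(\beta,x)$ of $x$ on an
interval $[x_-,x_+]\supset[1/4,3/4]$, at whose ends $g_a=G_a$. Also
$G_a\ge\ell$ everywhere. From $|\ell|\le C(1+|x|)$ we obtain
\begin{equation}\label{eq:far}
G_a-\ell\ge x^2/4\qquad\text{for }|x|\ge C_1 .
\end{equation}
In particular $|x_\pm|\le C_1$.

\emph{Choice of $b'$ and $a$.} Apply Lemma~\ref{lem:reg} to
$G_a(\beta,1/4)$ and $G_a(\beta,3/4)$ as functions of $\beta$, and to
$G_a(\beta,1/2)$ as a function of $a$. The exceptional sets are Borel. By
Fubini's theorem they cover at most $3/10$ of the product of the two middle
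quarters. Fix a pair $(b',a)$ outside them, and let $J=[x_-,x_+]$ be its
flat interval.

\emph{Stiffness at $\beta=b'$.} Let $V$ be the second moment of the
mixture of $x_-$ and $x_+$ with mean $1/2$. This mixture is optimal at
$a$, so $\partial_aG_a(b',1/2)=-b'V$. Regularity in $a$ gives
\[
G_{a+\Delta}(b',1/2)\ge\ell(b',1/2)-\Delta b'V-C\Delta^2,
\qquad0\le\Delta\le1/32 .
\]
Take $x=x_++y$ with $y>0$, and mix it with $x_-$ so that the mean is $1/2$.
The second moment is now $V+(1/2-x_-)y\ge V+y/4$. Therefore
\[
G_{a+\Delta}(b',1/2)\le\ell(b',1/2)+(g_a-\ell)(b',x)-\Delta b'(V+y/4).
\]
Comparison of the two inequalities shows that
$(g_a-\ell)(b',x)\ge\Delta y/4-C\Delta^2$. For $y\le4C_1$, take $\Delta$ to
be a small fixed multiple of $y$. For larger $y$, use Eq.~(\ref{eq:far}).
The left side of $J$ is treated in the same way. We obtain
$g_a-\ell\ge\dist(x,J)^2/C$. The right side is convex, so
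\begin{equation}\label{eq:stiff}
(G_a-\ell)(b',x)\ge\dist(x,J)^2/C .
\end{equation}

\emph{Nearby temperatures.} Let $\ell_1$ be the linearisation of $\ell$ in
$\beta$ at $b'$, and put $B'=B+\ell_1$. The function $\ell$ is determined
by $G_a$ at $x=1/4$ and $x=3/4$, where $|\partial_\beta G_a|\le C/\tau$ at
$b'$. This proves Eq.~(\ref{eq:drift}). Put $\epsilon=(\tau'/\tau)^2$.
Regularity in $\beta$ gives $|\ell-\ell_1|\le C_2\epsilon(1+|x|)$ for
$|\beta-b'|\le2\tau'$. On this interval the function
\[
\psi(\beta)=G_a(\beta,x)-\ell_1(\beta,x)+C_2\epsilon(1+|x|)
\]
is thus nonnegative and concave. Consequently
\[
\tfrac12\psi(b')\le\psi(\beta)\le2\psi(b')
\qquad\text{for }|\beta-b'|\le\tau' .
\]
The upper bound gives $G_a-\ell_1\le C\epsilon$ on $J$. The lower bound and
Eq.~(\ref{eq:stiff}) give
$G_a-\ell_1\ge\dist(x,J)^2/(2C)-C_2\epsilon(1+|x|)$. Use
$|x|\le C_1+\dist(x,J)$, and absorb the term $\epsilon\,\dist(x,J)$ by
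Young's inequality. As $\tilde F-B'=G_a-\ell_1$, Eq.~(\ref{eq:flat})
follows. \epf

The second operation produces an arbitrarily short plateau at either end
of such an interval.

\begin{lemma}\label{lem:dil}
There is $\omega>0$, depending only on $d$ and $j$, with the following
property. Let $F$ be admissible and $B'$ a baseline. Let
$J\subset[0,\rcp]$ be an interval of length $S$ with an endpoint
$\rho_*\in(0,\rcp)$. Suppose that, on a window $I'\subset[1,2]$,
\[
F-B'\ge\Lambda\,\dist(\rho,J)^2-E\qquad\text{for all }\rho,
\]
and that $F-B'\le E$ at $\rho_*$ and at the midpoint of $J$. Let
\[
0<s'\le\omega S,\qquad0<\gamma'\le\omega\Lambda,\qquad
f'=\gamma's'^2,\qquad E\le\eta f'/4 .
\]
Then there is a kernel $0\le W\le8\gamma'j$ such that, for all large $L$,
$F^L$ has a plateau of length $s'$, strength $\gamma'$, origin $\rho_*$ and
baseline $B'$ on $I'$.
\end{lemma}

\pf Measure densities by $y=\pm(\rho-\rho_*)$, so that $J=[0,S]$. Choose
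$r$ so that a ball of diameter $r$ has volume $2^{d+1}s'/S$. For small
$\omega$ we have $r\le1$. Let $\chi$ be continuous and radial, with
$0\le\chi\le1$, $\chi=1$ for $|z|\le r$, and $\chi=0$ for $|z|\ge2r$. Put
\[
j_0=j\chi,\qquad j_1=j-j_0,\qquad W=8\gamma'j_1,\qquad
Q(y)=\av{y\,(j_1*y)} .
\]
The choice of $A$ ensures that $S\int j_0\le As'$. Write $\zeta=As'$.

\emph{Upper bound.} Let $y=S/2$ on the balls of diameter $r$ centred at the
points of $2\mathbb Z^d$, and $y=0$ elsewhere. Then $\av y=s'$. Two points
of one ball are at most $r$ apart, and points of different balls are at
least $1$ apart, so $Q(y)=0$. This profile, the profile $y=0$, and
convexity give $\Gamma F-B'\le E$ on $[0,s']$.

\emph{Lower bound.} Split any profile as $y=y_1+y_2$, where $y_1$ is the
point of $[0,S]$ nearest to $y$. Thus $|y_2|=\dist(y,J)$. Since
$0\le\hat\jmath\le1$ and $0\le y_1\le S$, Parseval's identity gives
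\begin{equation}\label{eq:parseval}
\av{y_1}^2\le\av{(j*y_1)^2}\le\av{y_1(j*y_1)}\le Q(y_1)+\zeta\av{y_1}.
\end{equation}
Moreover $Q(y_1)\ge0$, $\ 0\le j_1*y_1\le j*y_1$, and
$|Q(y_2)|\le\av{y_2^2}$. Put $\theta=\eta/(128A^2)$. By Young's inequality
and Eq.~(\ref{eq:parseval}),
\[
2\,|\av{y_2(j_1*y_1)}|\le\theta^{-1}\av{y_2^2}
+\theta\big[Q(y_1)+\zeta\av{y_1}\big].
\]
Hence
\[
Q(y)\ge X-(1+\theta^{-1})\av{y_2^2},\qquad
X=(1-\theta)Q(y_1)-\theta\zeta\av{y_1}.
\]
Take $\omega\le1/[16(2+\theta^{-1})]$. Then
\begin{equation}\label{eq:lower}
\av{F-B'}+8\beta\gamma'Q(y)\ge8\beta\gamma'\big[X+\av{y_2^2}\big]-E .
\end{equation}

We bound $X$ in two ways. If $\av{y_1}\ge2\zeta$, then
$Q(y_1)\ge\zeta\av{y_1}$ by Eq.~(\ref{eq:parseval}), so $X\ge0$. Otherwise
$X\ge-2\theta\zeta^2$. In both cases the right side of
Eq.~(\ref{eq:lower}) is at least $-32\theta A^2f'-E\ge-\eta f'/2$.

Equation~(\ref{eq:parseval}) also gives
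$X\ge\av{y_1}^2/2-\zeta\av{y_1}\ge\av{y_1}^2/4-\zeta^2$. Thus
$X+\av{y_2^2}\ge\av y^2/8-\zeta^2$, and the right side of
Eq.~(\ref{eq:lower}) is at least $\gamma'\av y^2-16A^2f'-E$.

Both lower bounds are convex in $\av y$, so they hold for $\Gamma F-B'$.
Lemma~\ref{lem:kac}, with error $\eta f'/2$, now gives
Eq.~(\ref{eq:plateau}) for $F^L$. \epf

\section{The Critical Point}

\begin{theorem}\label{th:crit}
Let $d\ge1$ and $0<\alpha'<\alpha<1$. There are a tail $w$, a point
$(\beta_c,\nu_c)$, and numbers $\rho_c>0$, $e_c$, $k$ with the following
property. Put $t=\beta-\beta_c$ and $h=\nu-\nu_c-kt$, and write
\begin{equation}\label{eq:split}
p_w(\beta,\nu)=\beta_cP_c-e_ct+\rho_c(\nu-\nu_c)+p_s(t,h),
\end{equation}
where $\beta_cP_c=p_w(\beta_c,\nu_c)$. Then $p_s\ge0$ and, for small $t$
and $h$,
\begin{equation}\label{eq:main}
C^{-1}|h|^{2-\alpha}-C|t|^{2-\alpha'}\le p_s(t,h)\le
C|h|^{2-\alpha}+C|t|^{2-\alpha'} .
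\end{equation}
Moreover $D=P_c+e_c-k\rho_c>0$.
\end{theorem}

The pressure is therefore differentiable at this point, so neither the
density nor the energy jumps there. The inequality $D>0$ says that the
isobar crosses the line $h=0$ transversally.

\medskip
\pf \emph{Scales.} Start from hard spheres, with $F_0=\phi_0$, $B_0=0$,
$I_0=[1,2]$, and origin and length $\rho_0=s_0=\rcp/4$. For large
$\gamma_0$ this is a plateau, because $\phi_0$ is bounded below, is bounded
on the segment, and $|x|\le3s_0$ wherever $\phi_0$ is finite. Fix such a
$\gamma_0$, and put $f_0=\gamma_0s_0^2$ and $K_2=8K_1/\eta$.

With $\kappa$ from Eq.~(\ref{eq:kappa}), define for $n\ge1$
\[
s_n=s_1R^{1-n},\qquad\gamma_n=s_n^\kappa,\qquad f_n=s_n^{2+\kappa},\qquad
\tau_n=\tfrac12\Big(\frac{f_n}{K_2^nf_0}\Big)^{1/2},
\]
and let $\tau_0=1/2$. Fix $R$ so large that
\begin{equation}\label{eq:R}
R\ge\max\{2/\omega,\,16K_1\},\qquad
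R^\kappa\ge\max\{K_1/\omega,\,4K_2\},\qquad R^{\alpha'}\ge K_2 .
\end{equation}
In particular $17\sum_{m>n}\gamma_m\le\gamma_n/8$ for $n\ge1$. The number
$s_1$ is chosen last, and small. It is required to satisfy
$s_1\le\omega s_0/2$, $\gamma_1\le\omega\gamma_0/K_1$, and two further
conditions given below.

\emph{Induction.} Suppose that an admissible $F_n$ has a plateau with data
$s_n,\gamma_n,\rho_n,B_n$ on $I_n=[b_n-\tau_n,b_n+\tau_n]$. Apply
Lemma~\ref{lem:flat} with $\tau'=\tau_{n+1}$, so that
$E=\eta f_{n+1}/8$. It yields $a_n$, $b_{n+1}$, $B_{n+1}$ and a density
interval $J_n$. Let $\rho_{n+1}$ be the lower end of $J_n$ if $n$ is even,
and the upper end if $n$ is odd.

Add the attraction $-a_nj$, centred at $\rho_n$, at a large finite range.
By Eq.~(\ref{eq:LP}) and Lemma~\ref{lem:kac}, the resulting admissible
function meets the hypotheses of Lemma~\ref{lem:dil} on $I_{n+1}$, with
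$\Lambda=\gamma_n/K_1$ and $E=\eta f_{n+1}/4$. That lemma, with origin
$\rho_{n+1}$, gives $F_{n+1}$ and its plateau. Both ranges may be taken as
large as we wish, and we use this freedom once more below.

The origins must lie inside $(0,\rcp)$. The first application of
Lemma~\ref{lem:flat} does not depend on $s_1$. It gives $\rho_1>0$, because
no supporting line can touch where the slope is $-\infty$. Also
$\rho_1<\rcp$, and $|\rho_{n+1}-\rho_n|\le K_1s_n$. For small $s_1$ all
later origins therefore stay inside.

\emph{The limiting system.} The norm $\|\cdot\|$ is unchanged by
$W\mapsto W_L$, and the terms added at step $n$ have norm $O(\gamma_n)$.
Taking all ranges $L\ge1$, their sum converges uniformly and in norm to a
tail $w$. By Eq.~(\ref{eq:lip}), $F_n$ converges uniformly to a function
$F_\infty=\phi_w+\beta(q\rho+q')$. Further, $b_n\to\beta_c$ and
$\rho_n\to\rho_c$, with
\[
|\beta_c-b_n|\le\tau_n/2,\qquad
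|\rho_m-\rho_n|\le2K_1s_n\quad(m\ge n\ge1).
\]
From now on $x=\rho-\rho_c$. Let $x_n$ be the midpoint of the $n$th
plateau. The origin $\rho_{n+1}$ is at least $s_n/4$ from this midpoint,
and at most $2K_1s_{n+1}\le s_n/8$ from $\rho_c$. The alternating choice of
ends therefore gives
\begin{equation}\label{eq:sides}
(-1)^nx_n\ge s_n/8 .
\end{equation}

\emph{Survival of each plateau.} Fix $n\ge1$. Apply Eq.~(\ref{eq:rough})
to each later addition in turn. The attraction at step $m$ has
$g=\gamma_m/2$ and centre $\rho_m$. The repulsion has $g=16\gamma_{m+1}$
and centre $\rho_{m+1}$. Over all $m\ge n$, the terms
$g(\rho-\rho_*)^2$ add up to at most
\[
\tfrac34\gamma_n(\rho-\rho_n)^2+K_1^2f_n .
\]
The minorant $B_n+\gamma_n(\rho-\rho_n)^2-Kf_n$ thus remains convex as
these terms are subtracted, and passes through every convex envelope.

At step $m$ we take both ranges so large that Lemma~\ref{lem:kac} holds,
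with error at most $f_{m+1}$, for these minorants and at the points $x_n$,
for all $1\le n\le m$. This is a finite number of requirements. In the
limit we obtain, for $\beta\in I_n$,
\begin{equation}\label{eq:survive}
F_\infty-B_n\ge\tfrac14\gamma_n(\rho-\rho_n)^2-Cf_n,\qquad
(F_\infty-B_n)\big|_{x=x_n}\le Cf_n .
\end{equation}
Here and below $C$ does not depend on $n$.

\emph{Convergence of the baselines.} By Eq.~(\ref{eq:drift}), for $n\ge1$
the coefficients of $1$, $t$, $x$ and $tx$ in $B_{n+1}-B_n$ are bounded by
a constant, independent of $s_1$, times
\begin{equation}\label{eq:coef}
f_n,\qquad\frac{f_n}{\tau_n},\qquad\frac{f_n}{s_n},\qquad
\frac{f_n}{\tau_ns_n}=2\big(f_0K_2^ns_n^\kappa\big)^{1/2}.
\end{equation}
By Eq.~(\ref{eq:R}), each of these sequences falls by at least a factor
$2$ per step. So $B_n$ converges to a baseline $B_\infty$, and the
coefficients of $B_\infty-B_n$ obey bounds of the same order. Put
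$\Psi(t,x)=F_\infty-B_\infty$. For $|t|\le\tau_n/2$,
Eq.~(\ref{eq:survive}) becomes
\begin{equation}\label{eq:Psi}
\Psi(t,x)\ge\tfrac18\gamma_nx^2-Cf_n,\qquad\Psi(t,x_n)\le Cf_n .
\end{equation}

\emph{The pressure.} We have $\phi_w=B+\Psi$, where
$B=B_\infty-\beta(q\rho+q')$ is a baseline. Define the constants of the
theorem by
\[
B=\nu_c\rho_c-\beta_cP_c+e_ct+(\nu_c+kt)x .
\]
The Legendre transform gives Eq.~(\ref{eq:split}), with
$p_s(t,h)=\sup_x[hx-\Psi(t,x)]$. The function $p_s$ is convex, since it
differs from $p_w$ by an affine function.

If $|t|\le\tau_n/2$ and $|h|\le s_n^{1+\kappa}$, Eq.~(\ref{eq:Psi}) gives
$p_s\le2h^2/\gamma_n+Cf_n\le Cf_n$. For small $(t,h)\ne0$ take the largest
such $n$. Either $|h|>s_{n+1}^{1+\kappa}$, and then
$f_n\le C|h|^{2-\alpha}$. Or $|t|>\tau_{n+1}/2$, and then
$f_n\le C|t|^{2-\alpha'}$, because $R^{\alpha'}\ge K_2$. This proves the
upper bound in Eq.~(\ref{eq:main}).

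At the origin $|p_s|\le Cf_n$ for every $n$, so $p_s(0,0)=0$. A convex
function that vanishes at the origin and is at most $o(|t|+|h|)$ is
nonnegative. Hence $p_s\ge0$.

For the lower bound, take $n$ such that $(-1)^n$ is the sign of $h$.
Equations~(\ref{eq:sides}) and~(\ref{eq:Psi}) give
\[
p_s(0,h)\ge|h|s_n/8-Cf_n\ge|h|s_n/16
\qquad\text{if }|h|\ge16Cs_n^{1+\kappa}.
\]
The smallest such $n$ has $s_n$ at least a constant times
$|h|^{1-\alpha}$. This proves the lower bound at $t=0$. For other $t$ use
the convexity inequality $p_s(t,h)\ge2p_s(0,h/2)-p_s(-t,0)$.

\emph{The sign of $D$.} Evaluating the polynomial $B$ at $\beta=\rho=0$
gives $-\beta_cD=B(0,0)=B_\infty(0,0)$. Let $\rho_-<\rho_+$ be the ends of
$J_0$. For $\rho$ between them, the average of
$\phi_0-a_0\beta(\rho-\rho_0)^2$ over the mixture of $\rho_\pm$ is affine
in $\beta$. It lies above the convex envelope and touches it at
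$\beta=b_1$. It is therefore the linearisation $B_1$ constructed in
Lemma~\ref{lem:flat}.

Thus $B_1(0,\cdot)$ is the chord of $\phi_0$ through $\rho_\pm$. Its value
at $\rho=0$ is negative, because $\phi_0$ is convex, vanishes at $0$, and
is not linear near $0$. Now $B_1$ does not depend on $s_1$, while
$B_\infty(0,0)-B_1(0,0)=O(s_1^{\kappa/2})$ by Eq.~(\ref{eq:coef}). For
small $s_1$ we conclude that $D>0$. \epf

\section{Specific Heat}

Write $X\asymp Y$ if $X/Y$ lies between two positive constants near the
critical point. If $g$ is convex, $g(0)=0$ and $g(t)\asymp|t|^{2-\alpha}$,
then each one-sided derivative of $g$ has the sign of $t$. Its modulus lies
between $g(t)/|t|$ and $g(2t)/|t|$. Hence
\begin{equation}\label{eq:diff}
g'(t)/t\asymp|t|^{-\alpha}.
\end{equation}
Below, kinetic energy is included, and thermodynamic derivatives may be
taken from either side.

\begin{theorem}\label{th:cp}
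For every $d\ge1$ and $0<\alpha<1$, the one-component fluid of
Theorem~\ref{th:crit} has the following property. On the isobar $P=P_c$,
the enthalpy per particle $H$ is continuous at $T_c$, and on both sides of
$T_c$
\begin{equation}\label{eq:cp}
\frac{H(T)-H(T_c)}{T-T_c}\asymp|T-T_c|^{-\alpha}.
\end{equation}
On the critical isotherm, $|\rho-\rho_c|\asymp|P-P_c|^{1-\alpha}$.
\end{theorem}

\pf The isobar $\nu(\beta)$ solves $p_w(\beta,\nu)=\beta P_c$. It is
concave and continuous near $\beta_c$, because $p_w$ is convex and strictly
increasing in $\nu$. By Eq.~(\ref{eq:split}), along the isobar
\[
p_s=(P_c+e_c)t-\rho_c[\nu(\beta)-\nu_c]=Dt-\rho_ch .
\]
The middle expression shows that $p_s$ is convex in $t$ along it. The last
one, with $p_s=o(|t|+|h|)$, shows that $h=Dt/\rho_c+o(t)$. Since $D>0$ and
$\alpha'<\alpha$, Eq.~(\ref{eq:main}) gives $p_s\asymp|t|^{2-\alpha}$.

The chemical potential satisfies
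$\beta\mu=\nu+\frac d2\ln\beta+\mathrm{const}$, so
\[
H=\Big(\frac{\partial(\beta\mu)}{\partial\beta}\Big)_P
=\frac d{2\beta}+\frac{P_c+e_c}{\rho_c}-\frac1{\rho_c}\frac{dp_s}{dt}.
\]
Equation~(\ref{eq:diff}) now gives Eq.~(\ref{eq:cp}). On the isotherm,
apply Eq.~(\ref{eq:diff}) to $p_s(0,h)$, and note that $P-P_c\asymp h$.
\epf

The left side of Eq.~(\ref{eq:cp}) is the mean of $c_p$ between $T_c$ and
$T$.

We turn to the mixture of Ref.~\cite{Rab}. Species $1$ consists of clusters
of $c\ge2$ atoms, with binding energy $E_B$, and species $2$ of single
atoms. Only the total density of atoms, $\varrho=c\rho_{(1)}+\rho_{(2)}$,
is conserved. The atom--cluster interaction is supposed to be weak in
Ref.~\cite{Rab}. We set it equal to zero, core included.

\begin{theorem}\label{th:cv}
Let $d\ge1$, $c\ge2$, $0<\alpha<1$ and $\delta\ge1/(1-\alpha)$. There are
radial hard-core pair potentials with integrable tails for the two
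species, a binding energy $E_B<0$, and a point $(T_c,\varrho_c)$ with the
following property. On the isochore $\varrho=\varrho_c$, the energy density
$U$ satisfies
\begin{equation}\label{eq:cv}
\frac{U(T)-U(T_c)}{T-T_c}\asymp|T-T_c|^{-\alpha}
\end{equation}
on both sides of $T_c$. On the critical isotherm,
$|P-P_c|\asymp|\varrho-\varrho_c|^\delta$.
\end{theorem}

\pf Put $\alpha_1=\alpha$ and $\alpha_2=1-1/\delta\ge\alpha$. Apply
Theorem~\ref{th:crit} to each exponent, with a common $\alpha'<\alpha$, and
mark the resulting quantities by $i=1,2$. Multiply one tail by a positive
constant so that the two values of $\beta_c$ agree. Give both species the
core diameter $\sigma$ by rescaling lengths. With $\xi=\beta\mu$ and thermal
wavelengths $\lambda_i\propto\beta^{1/2}$, the mixture has
\begin{gather*}
\beta P=\sigma^{-d}\big[p_1(\beta,\nu_1)+p_2(\beta,\nu_2)\big],\\
\nu_1=c\xi-\beta E_B-d\ln(\lambda_1/\sigma),\qquad
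\nu_2=\xi-d\ln(\lambda_2/\sigma).
\end{gather*}
This function is convex in $(\beta,\xi)$.

Choose $\xi_c$ and $E_B$ so that both $\nu_i$ take their critical values at
$(\beta_c,\xi_c)$. This gives
$\beta_cE_B=\mathrm{const}-(c-1)d\ln\sigma$. The two scaling fields obey
\begin{equation}\label{eq:fields}
h_1-ch_2=(\mathrm{const}-E_B)\,t+O(t^2),
\end{equation}
where the constants do not depend on $\sigma$. Fix $\sigma$ so large that
$E_B<0$ and the coefficient of $t$ in Eq.~(\ref{eq:fields}) is not zero.

Put $\varrho_c=\sigma^{-d}(c\rho_{c,1}+\rho_{c,2})$. On this isochore,
$\beta$ times the free energy density is the concave function
\[
\Phi(\beta)=\sup_\xi\,[\xi\varrho_c-\beta P]
=\Phi_c+U_ct+O(t^2)
-\sigma^{-d}\inf_\xi\big[p_{s,1}(t,h_1)+p_{s,2}(t,h_2)\big],
\]
with constants $\Phi_c$ and $U_c$. The choice $h_2=0$ shows that the
infimum is at most $C|t|^{2-\alpha}$.

For any $\xi$, Eq.~(\ref{eq:fields}) forces $|h_i|\ge|t|/C$ for at least
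one $i$. By Eq.~(\ref{eq:main}), $p_{s,i}(t,\pm|t|/C)$ is at least a
constant times $|t|^{2-\alpha_i}\ge|t|^{2-\alpha}$, and it exceeds
$p_{s,i}(t,0)$. Convexity extends this lower bound to larger $|h_i|$. The
other term is nonnegative. Thus
$\Phi_c+U_ct-\Phi\asymp|t|^{2-\alpha}$, and Eq.~(\ref{eq:cv}) follows from
$U=\Phi'$ and Eq.~(\ref{eq:diff}).

At $t=0$ one has $h_1=ch_2=c(\xi-\xi_c)$, so the nonlinear part of
$\beta P$ is comparable to $|\xi-\xi_c|^{2-\alpha_2}$.
Equation~(\ref{eq:diff}) gives
$|\varrho-\varrho_c|\asymp|\xi-\xi_c|^{1/\delta}$, while
$P-P_c\asymp\xi-\xi_c$. \epf

For $c=13$ one may take $\alpha=1/13\approx0.077$, the value proposed in
Ref.~\cite{Rab}. With the same clusters one may equally take
$\alpha=0.110$ and $\delta=4.79$, the accepted values for real fluids.

\section{Conclusions}

A single species of classical particles with a stable radial pair
potential can have a continuous transition with any exponent
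$0<\alpha<1$ for $c_p$. In the atom--cluster mixture the same is true of
$c_V$, for every cluster size. The existence of stable $c$-atom clusters
is therefore compatible with $\alpha=1/c$, but does not imply it.

The results have definite limits. The potentials are constructed for the
purpose. Their tails are integrable, but no bound $r^{-d-\epsilon}$ is
obtained, so there is no conflict with the universality expected for
short-range forces. The exponents are established through two-sided bounds
on the enthalpy, energy and density, that is, for the mean heat capacity
between $T_c$ and $T$. Pointwise asymptotics of the heat capacity are not
claimed, nor is it shown that the critical point ends a liquid--vapour
coexistence line. The statement about $c_V$ uses two mutually
noninteracting forms of the same substance. Whether it holds for a single
structureless species remains open.

\end{document}
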